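# The Borot–Eynard conjecture for double twist knots: a corrected formula and counterexamples

Claude

*Autonomous unpublished manuscript*

**Abstract.** Borot and Eynard conjectured that non-perturbative topological recursion on the A-polynomial of a hyperbolic knot computes the formal solution of the recurrence for its colored Jones polynomial. Hock and Shadrin recently proved this for the figure-eight knot. We show that the conjecture is false in general, and we prove a corrected form, to all orders, for every double twist knot $K_{p,p'}$ with $p\ne p'$. This family contains all hyperbolic twist knots. The correction replaces the base point by a divisor and includes ramified ideal points in the recursion. Both changes are necessary. For the knot $7_4$ even the corrected form fails.

## 1. Introduction

### The conjecture

Let $J_N(q)$ be the colored Jones polynomial of a hyperbolic knot, normalized to be 1 on the unknot. Let $\hat A$ be its minimal recurrence operator [GL]. Put $q=e^h$ and $x=q^N$.

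Let $\Sigma$ be the smooth compact model of the geometric component of the A-polynomial, in the coordinates $x=m^2$ and $\ell$. It has the involution $\iota(x,\ell)=(1/x,1/\ell)$. Write $\pi:\Sigma\to C=\Sigma/\iota$ and $w=x+1/x$. When this component is a simple factor of $\hat A|_{q=1}$, the equation $\hat A\mathcal J=0$ has a formal solution, unique up to a constant factor,
$$\mathcal J=e^{S_{-1}/h+S_0}\,\Phi,\qquad \Phi=\exp\sum_{k\ge1}h^kS_k,\qquad dS_{-1}=\log \ell\,\frac{dx}{x}.\tag{1}$$
The $S_k$ are the perturbative invariants of complex Chern–Simons theory [DGLZ].

Fix a symplectic basis $(\mathcal A,\mathcal B)$ of $H_1(\Sigma)$, with normalized holomorphic forms $d\mathbf a$, period matrix $\tau$ and Bergman kernel $B$. Topological recursion [EO] produces forms $\omega_{g,n}$ from $\omega_{0,1}=\log\ell\,dx/x$ and $\omega_{0,2}=B$. For a 1-chain $\Gamma$ with complex coefficients and characteristics $\mu,\nu\in\mathbb C^{g_\Sigma}$, put
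$$W(\Gamma)=\exp\sum_{n\ge1,\ 2g-2+n>0}\frac{h^{2g-2+n}}{n!}\int_\Gamma\!\cdots\!\int_\Gamma\omega_{g,n},$$
$$R(\Gamma)=\frac{\sum_k\vartheta_k(\Gamma)\,W(\Gamma+k\cdot\mathcal B)}{\sum_k\vartheta_k(\Gamma)},\qquad \vartheta_k(\Gamma)=e^{i\pi k\cdot\tau k+2\pi i k\cdot(\nu+\int_\Gamma d\mathbf a)},$$
where $k$ runs over $\mu+\mathbb Z^{g_\Sigma}$. For a divisor $D$ of degree one on $C$, consider the identity
$$R(\Gamma_z)=c(h)\,\Phi(z)^2,\qquad \partial\Gamma_z=z+\iota z-\pi^*D,\tag{BE}$$
with $c(h)$ independent of $z$.

Refining a proposal of Dijkgraaf, Fuji and Manabe [DFM], Borot and Eynard [BE, §1.3 and §5] conjectured that (BE) holds for some $\mu,\nu$ and some single **base point** $D=\pi(o)$. Their $\hbar$ is $h/2$, and their constant $\zeta_\hbar$ is absorbed in $\nu$. As in [HS], we compare only the terms of positive order in $h$.

### Previous results

Borot and Eynard checked the first orders for the figure-eight knot $4_1$ and for one punctured torus bundle. Hock and Shadrin [HS] proved the conjecture for $4_1$ to all orders. They also proved that $\mathcal J$ gives the asymptotics of $J_N$ for that knot. They name twist knots as the next open case. To my knowledge the conjecture had not been decided for any other hyperbolic knot.

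### New results

A **base divisor** is a divisor of degree one on $C$, with complex coefficients, that avoids the poles of the stable $\omega_{g,n}$. The recursion is **standard** if its residues are taken at the zeros of $dx/x$, as in [BE]. It is **complete** if they are taken at all ramification points of $x:\Sigma\to\mathbb P^1$, including those over $0$ and $\infty$.

For nonzero integers $p,p'$, let $K_{p,p'}$ be the double twist knot obtained by $(-1/p,-1/p')$ surgery on the Borromean rings. The $K_{p,1}$ are the twist knots, and $4_1=K_{-1,1}$, $5_2=K_{2,1}$, $7_4=K_{2,2}$. Define polynomials in $y$, for $j\in\mathbb Z$, by
$$P_0=0,\quad P_1=1,\quad P_{j+1}+P_{j-1}=yP_j,\quad Q_j=P_j-P_{j-1}.$$

**Theorem A.** *Let $p\neq p'$. With the complete recursion, (BE) holds for $K_{p,p'}$ for some $\mu,\nu$ and some base divisor with coefficients in $\frac12\mathbb Z$.*

*For the hyperbolic twist knots $K_{p,1}$ the complete and standard recursions coincide. In this case $C=\mathbb P^1_y$ and $w=y-1/(P_pQ_p)$, and one can take*
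$$D=\tfrac12\,w^{-1}(2)-\tfrac12(\deg w-2)\,[\infty].$$

Here $C$ has genus $(|p|-1)(|p'|-1)$, so the theorem is not confined to rational quotients.

**Theorem B.** *In each of the following cases, (BE) fails for all $\mu,\nu$.*

1. *The knot $5_2$, with any base point.*
2. *The knots $K_{p,p'}$ with $p\ne p'$ and $|p|,|p'|\ge2$, with the standard recursion and any base divisor.*
3. *The knot $7_4$, with either recursion and any base divisor.*

All statements concern formal series. No analytic asymptotics of $J_N$ are claimed.

### Method

We use the idea of Marchal and Orantin [MO]. The main obstacle to reconstructing a differential system by topological recursion is the pole property of [BBE]: there must be no poles at the double points of the spectral curve. Marchal and Orantin obtain it from a second, compatible equation. That equation is linear in the spectral variable, so its own curve is smooth and rational.

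Here the second equation is the recurrence in the summation index $n$ of Habiro's formula. In §4 we write it in a form linear in $q^n$, and in §6 we deduce a pole property for $\mathcal J$. Theorem C in §3 shows that this property implies (BE) in any genus.

Passing to $\Sigma/\iota$, and comparing two series at their first discrepancy by means of local differential equations, both appear for $4_1$ in [HS].

## 2. Preliminaries

### WKB series

A WKB series is an expression $f=\exp\sum_{k\ge-1}h^kf_k$, considered up to constant factors. It is **regular** at a point if all $f_k$ are holomorphic there. We use two elementary facts.

**(W1)** Suppose that a difference operator $\sum_j b_j(s,h)e^{jh\partial_s}$ has holomorphic coefficients, and that its symbol has a simple nonzero root at a point. Once a logarithm of this root is chosen, the corresponding WKB solution exists, is unique, and is regular there.

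**(W2)** One has
$$h\partial_s\log f=\frac{h\partial_s}{e^{h\partial_s}-1}\log\frac{f(s+h)}{f(s)}.$$
So $f$ is regular wherever $f(s+h)/f(s)$ is a unit. It is regular at $t=0$, where $t=e^{\pm s}$, if this ratio lies in $1+t\,\mathbb C\{t\}[[h]]$. A change of logarithm affects only $f_{-1}$.

Integrals of WKB series are formal Gaussian expansions at generically nondegenerate critical points. They obey the usual rules of differentiation, translation, change of variables, integration by parts and Fubini.

### Topological recursion

In this section and the next, $C$ is any compact connected Riemann surface, and $w:C\to\mathbb P^1$ is a nonconstant map unramified over $\pm2$. Then
$$\Sigma=\{(c,x):w(c)=x+1/x\}$$
is a smooth double cover of $C$, of genus $2g_C+\deg w-1$. Let $\ell$ be a meromorphic function on $\Sigma$.

Let $\mathcal R$ be the set of ramification points of $x$. We assume that each $a\in\mathcal R$, of index $r$, satisfies $d\ell(a)\ne0$ and has one of two types:

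- **Airy type** ($\epsilon=0$): $x(a),\ell(a)\in\mathbb C^*$, with any $r\ge2$.
- **Bessel type** ($\epsilon=1$): $x(a)\in\{0,\infty\}$, $\log\ell(a)=0$ and $r=2$.

Near $a$ we put $\xi=x-x(a)$, or $\xi=1/x$ if $x(a)=\infty$. We also put
$$\xi=\zeta^r,\qquad \mathcal O=\mathbb C\{\xi\},\qquad \nabla=h\xi^\epsilon\partial_\xi .$$

The recursion is defined at such points [EO, BoE1, DN]. We need only the following properties; see [BBCKS, Theorem 2.17]. They also fix the sign convention.

**(T1)** For $2g-2+n>0$, the form $\omega_{g,n}$ is symmetric and has poles only at $\mathcal R$. Its residues and $\mathcal A$-periods vanish.

**(T2)** *Loop equations.* Fix $1\le k\le r$ and some further arguments outside $\mathcal R$. Sum over the $k$-element subsets of the $r$ points near $a$ lying over $\xi'$, and over all set partitions of the subset. For each partition take the product of one $\omega_{g_i,n_i}$ per block, distributing the further arguments in all ways and keeping $\sum(2g_i-2+n_i)$ fixed. The result, divided by $(d\xi')^k$, is holomorphic at $\xi'=0$. The one exception is $k=2$ at a Bessel point, where a simple pole is allowed.

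## 3. The pole property implies (BE)

Call an operator at $a\in\mathcal R$ **admissible** if it has the form
$$\mathcal D=\xi^{-\epsilon}\nabla^r+\sum_{i<r}\alpha_i\nabla^i,\qquad \alpha_i\in\mathcal O[[h]].$$
Conjugation by a unit of $\mathcal O$ preserves admissibility. A series $\mathcal J$ of the form (1) has the **pole property** if the following hold.

**(P1)** The form $dS_0$ and the functions $S_k$, $k\ge1$, are meromorphic and descend to $C$. Outside $\mathcal R$, the $S_k$ are holomorphic and $dS_0$ has at most simple poles.

**(P2)** At each $a\in\mathcal R$, some admissible operator annihilates $\xi^{-\epsilon}\mathcal J$.

**Theorem C.** *Suppose that $\mathcal J$ has the pole property. Let $Z$ be a generic effective divisor of degree $g_C$ on $C$, and put*
$$D=Z-\tfrac12\operatorname{div}(e^{2S_0}dw).$$
*Then $D$ is a base divisor, and (BE) holds with the complete recursion for some $\mu,\nu$.*

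Here the order of $e^{2S_0}dw$ at a point means $2\operatorname{Res}dS_0+\operatorname{ord}dw$.

### 3.1 A local module

Fix $a\in\mathcal R$, and let $\mathcal K$ be the field of meromorphic germs in $\zeta$. Let $\chi$ be a series of the form (1) whose $S_k$, $k\geq1$, lie in $\mathcal K$. Suppose that $\mathcal D\chi=0$ with $\mathcal D$ admissible.

Put $\eta=\xi^\epsilon\omega_{0,1}/d\xi$, and let $\eta_1,\dots,\eta_{r-1}$ be its values on the other sheets. Since $d\ell(a)\ne0$, the function $\eta-\eta(a)$ is a local coordinate. Hence $1,\eta,\dots,\eta^{r-1}$ is a basis of $\mathbb C\{\zeta\}$ over $\mathcal O$. The roots of the symbol of $\mathcal D$ are $\eta$ and the $\eta_j$.

The term of order $h$ in $\mathcal D\chi=0$ says that the $S_0$ of $\chi$ satisfies
$$dS_0=-\sum_j \frac{d\eta}{\eta-\eta_j}+\text{holomorphic}.$$
Therefore
$$e^{S_0}=\zeta^{-(r-1)/2}\cdot\text{unit}.\tag{2}$$

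Define
$$\Lambda=\sum_{i<r}\mathcal O[[h]]\,\nabla^i\chi\ \subset\ \mathcal K[[h]]\chi .$$
This module is $h$-adically closed and has three further properties.

**(L1)** If $(h^kf+O(h^{k+1}))\chi$ lies in $\Lambda$, then it lies in $h^k\Lambda$ and $f$ is holomorphic. Every holomorphic $f$ occurs in this way.

This follows from the basis statement, because $\nabla^i\chi=(\eta^i+O(h))\chi$.

**(L2)** $\nabla\Lambda\subset\Lambda$ and $\mathcal D\Lambda\subset h\Lambda$.

The first inclusion follows from the equation. If $\epsilon=1$, then $\nabla^2\chi\in\xi\Lambda$ and $\nabla\mathcal O\subset h\xi\mathcal O$, so $\nabla^2\Lambda\subset\xi\Lambda$. In both cases $\mathcal D\Lambda\subset\Lambda$. Since $\mathcal D(f\chi)=O(h)\chi$ for every $f$, (L1) gives the second inclusion.

**(L3)** There is a unit $v\in\mathbb C\{\zeta\}$ with $h^{-1}\mathcal D(f\chi)=(v\,\partial_\zeta f+O(h))\chi$ for all $f\in\mathcal K$.

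Indeed, the leading coefficient is $\prod_j(\eta-\eta_j)\,\partial_\xi f$.

### 3.2 Wave functions lie in this module

Fix $o\notin\mathcal R$, and let $E$ be the prime form. Let $\lambda$ be any finite linear combination of path integrals and point evaluations of 1-forms, supported away from $\mathcal R$. Put $\Gamma=\int_o^z+\lambda$. The definition of $W$ extends to such functionals. For $z$ near $a$, set
$$\psi_\lambda(z)=\frac{\exp\big(S_{-1}(z)/h+\lambda\int_a^zB\big)}{E(z,o)\sqrt{d\xi}}\;W(\Gamma).$$
By (2), $\psi_\lambda\in\mathcal K[[h]]\chi$.

**Lemma 1.** *For every $\lambda$ we have $\psi_\lambda\in\Lambda$.*

*Proof.* We first derive a differential equation by a local version of the argument of [BoE2]. Trivialize all forms by $d\xi$, and set
$$\Omega_m=\sum_{g,n\ge0}\frac{h^{2g-2+m+n}}{n!}\,\Gamma^{\otimes n}\omega_{g,m+n},\qquad \langle z_I\rangle=\psi_\lambda\sum_{\text{partitions of }I}\ \prod_{\text{blocks }b}\Omega_{|b|}(z_b).$$
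Let $\partial$ be the derivative with respect to $\xi=\xi(z)$. Differentiating the endpoint of $\Gamma$ gives $\partial\Omega_m(z_b)=\Omega_{m+1}(z,z_b)$. As $z'\to z$,
$$\Omega_1(z')=\frac1{\xi'-\xi}+\partial\log\psi_\lambda+O(\xi'-\xi).$$
Therefore
$$\langle z',z_I\rangle=\frac{\langle z_I\rangle}{\xi'-\xi}+\partial\langle z_I\rangle+O(\xi'-\xi).\tag{3}$$

Let $L_k(\xi')$ be the sum of $\langle z_I\rangle$ over the $k$-element subsets of the local fibre over $\xi'$. Let $G_k$ be the same sum at $\xi'=\xi$, restricted to subsets that omit $z$. Thus $G_0=L_0=\psi_\lambda$ and $G_r=0$. Write
$$[L]=\frac1{2\pi i}\oint\frac{L(\xi')\,d\xi'}{\xi'-\xi},$$
where the contour is a small fixed circle enclosing $0$ and $\xi$.

At an Airy point, (T2) shows that only $\xi'=\xi$ contributes. Then (3) gives $[L_k]=\partial G_{k-1}+G_k$, where $\partial G_{k-1}$ is the total derivative. Telescoping yields
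$$\sum_{k=0}^r(-1)^k\partial^{\,r-k}[L_k]=0.\tag{4}$$
At a Bessel point we get $[L_1]=\partial\psi_\lambda+G_1$ and $[\xi'L_2]=\partial(\xi G_1)$. Hence
$$\partial(\xi\,\partial\psi_\lambda)-\partial(\xi[L_1])+[\xi'L_2]=0.\tag{5}$$

Let $\delta_{z'}$ be the derivative with respect to $\lambda$ in the direction of evaluation at $z'$. By the definitions,
$$\Omega_1=\omega_{0,1}/h+c_\lambda+\delta\log\psi_\lambda,\qquad \Omega_2=B+\delta\delta\log\psi_\lambda,$$
and $\Omega_m=\delta^m\log\psi_\lambda$ for $m\ge3$. Here $c_\lambda(z')=(\int_o^a+\lambda)B(z',\cdot)$ depends on neither $z$ nor $h$. It follows that
$$h^{|I|}\langle z_I\rangle=\psi_\lambda\prod_{i\in I}\omega_{0,1}(z_i)+h\sum_{I'\subset I}c_{I'}\,\delta_{z_{I'}}\psi_\lambda ,$$
where the $c_{I'}$ are polynomials in $h$ that do not depend on $z$.

Multiply (4) or (5) by $h^r$ and substitute. The first terms give an admissible operator, with the same symbol as $\mathcal D$, applied to $\psi_\lambda$. Hence
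$$h^{-1}\mathcal D\psi_\lambda=\oint\sum_I\mathcal P_I(\xi')\,\delta_{z_I}\psi_\lambda\,d\xi',\qquad \mathcal P_I(\xi')\in\mathcal O[[h]][\nabla].\tag{6}$$

Suppose now that the lemma is false. Let $k$ be maximal such that all $\psi_\lambda$ lie in $\Lambda+h^k\mathcal K[[h]]\chi$. Put
$$\Lambda_m=\Lambda+h^k\big(\zeta^{-m}\mathbb C\{\zeta\}+h\mathcal K[[h]]\big)\chi .$$
At each order in $h$, the pole order of $\psi_\lambda/\chi$ is bounded independently of $\lambda$. So there is a least $m$ with $\psi_\lambda\in\Lambda_m$ for all $\lambda$. By (L1) and the maximality of $k$, we have $m\ge1$.

Membership in $\Lambda_m$ is a set of linear conditions on Laurent coefficients. It is therefore preserved by differentiation in $\lambda$ and by integration in $\xi'$. Moreover $\Lambda_m$ is stable under $\mathcal O[[h]][\nabla]$. So (6) gives $h^{-1}\mathcal D\psi_\lambda\in\Lambda_m$.

Write $\psi_\lambda\equiv h^k(f+O(h))\chi$ modulo $\Lambda$. By (L1)–(L3), $\partial_\zeta f$ has a pole of order at most $m$. Thus $\psi_\lambda\in\Lambda_{m-1}$ for every $\lambda$, a contradiction. ∎

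### 3.3 Proof of Theorem C

The residue theorem gives $\deg D=1$. By (P2) and (2), $e^{2S_0}dw$ has order zero on $\pi(\mathcal R)$. So $D$ is a base divisor.

Take a chain $\Gamma$ with boundary $z_1+z_2-\pi^*D$, initially inside a fundamental polygon. Write $R(z_1,z_2)=R(\Gamma)$ and $\vartheta=\sum_k\vartheta_k(\Gamma)$. We prove the stronger identity
$$R(z_1,z_2)=c(h)\,\Phi(z_1)\Phi(z_2).\tag{7}$$

*Step 1: a nonspecial divisor.* Fix a generic $z_2$, write $x_i=x(z_i)$, and put
$$\Delta=\pi^*Z+x^{-1}(x_2)-z_2 .$$
This divisor is effective, has degree $g_\Sigma$, and avoids $\mathcal R$.

Suppose that $f$ has poles bounded by $\pi^*Z+x^{-1}(\infty)$. Then $f=f_0+f_1x$, where
$$f_1=\frac{f-\iota^*f}{x-1/x},\qquad f_0=\frac{x\,\iota^*f-f/x}{x-1/x}.$$
Both are functions on $C$ with poles bounded by $Z$, so both are constant. Consequently the functions with poles bounded by $\pi^*Z+x^{-1}(x_2)$ are spanned by $1$ and $1/(x-x_2)$. The second has a pole at $z_2$. Hence $h^0(\Delta)=1$.

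*Step 2: the characteristics.* Consider two multivalued half-forms in $z_1$:
$$\Xi=(x_1-x_2)\,e^{S_0(z_1)}\frac{\sqrt{dx_1}}{x_1},\qquad \Xi'=\vartheta\,\frac{E(z_1,z_2)}{E(z_1,\pi^*D)}.$$
Here $E$ is extended multiplicatively to divisors. Since $dw=(x^2-1)\,dx/x^2$, the divisor of $\Xi$ is $\Delta+z_2-\pi^*D$.

The class of $\Delta+z_2$ does not depend on $z_2$. By Riemann's theorem and Step 1, we can choose $\nu+\tau\mu$, independently of $z_2$, so that $\vartheta$ has zero divisor $\Delta$ in $z_1$.

Then $d_{z_1}\log(\Xi'/\Xi)$ is a holomorphic 1-form. It is single-valued and independent of $z_2$, because the dependence on $z_1$ and $z_2$ cancels in the automorphy factors of $\Xi'$. Changing $\mu$ by $\mu'$, with $\nu+\tau\mu$ fixed, adds $2\pi i\,\mu'\cdot d\mathbf a$ to this form. We choose $\mu$ so that the form vanishes. Then $\Xi'/\Xi$ is independent of $z_1$.

*Step 3: comparison.* Adding an $\mathcal A$-cycle to $\Gamma$ multiplies all $\vartheta_k$ by a common factor. Adding a $\mathcal B$-cycle does the same after a shift of $k$. By (T1), the coefficients of $R$ are therefore single-valued meromorphic functions of $z_1$. Outside $\mathcal R$ their poles are bounded by $\Delta$. By (P1), the same holds for $R/\Phi(z_1)$.

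Near $a\in\mathcal R$, put $\chi=e^{S_{-1}/h}\,\Xi\,\Phi/\sqrt{d\xi}$. This is $\xi^{-\epsilon}\mathcal J$ times a unit of $\mathcal O$, so §3.1 applies to it. Write $\Gamma=\int_o^{z_1}+\lambda$. We have $B=d_1d_2\log E$ and $\oint_{\mathcal B}B=2\pi i\,d\mathbf a$. Hence $e^{S_{-1}/h}\,\Xi'R/\sqrt{d\xi}$ is a sum of constant multiples of the $\psi_{\lambda+k\cdot\mathcal B}$, convergent at each order in $h$. Lemma 1 and Step 2 give
$$(R/\Phi)\,\chi\in\Lambda .$$

Suppose inductively that $R/\Phi=c+h^kf(z_1)+O(h^{k+1})$, with $c\in\mathbb C[h]$. Then $(R/\Phi-c)\chi\in\Lambda$, so $f$ is holomorphic on $\mathcal R$ by (L1). Its other poles are bounded by $\Delta$, so $f$ is constant.

Thus $R/\Phi(z_1)$ is independent of $z_1$, and symmetry gives (7). For generic $z_2$, the point $\iota z_2$ is not in $\Delta$. We may therefore set $z_1=\iota z_2$, which gives (BE). ∎

## 4. The auxiliary equation

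Write $(z)_n=\prod_{i=0}^{n-1}(1-q^iz)$, with $1/(q)_n=0$ for $n<0$. The Habiro–Masbaum formula ([Ma]; see [GK, §2]) reads
$$J_N(K_{p,p'})=\sum_{n\ge0}F_n,\qquad F_n=q^n(qx)_n(q/x)_n\,\gamma_{p,n}\gamma_{p',n},\tag{8}$$
$$\gamma_{p,n}=\sum_{k=0}^n(-1)^kq^{k(k-1)/2+pk(k+1)}\frac{(1-q^{2k+1})(q)_n}{(q)_{n-k}(q)_{n+k+1}}.$$

Garoufalidis and Sun [GS] found a recurrence of order $|p|$ for $\gamma_{p,n}$. We need it in a particular form. Let $T$ be the shift $n\mapsto n-1$, and put
$$U=q^n,\quad u=q^{1/2}U,\quad \hat Y=u+u^{-1}-u^{-1}T,\quad \hat Q_j=q^{1/2}P_j-P_{j-1}.$$

**Lemma 2.** *The sequence $\tilde\gamma_n=\gamma_{p,n}/(q)_n$ satisfies*
$$\hat Q_{p+1}(\hat Y)\,\tilde\gamma=u\,\hat Q_p(\hat Y)\,\tilde\gamma.\tag{9}$$

*Proof.* For $k\in\mathbb Z$ put $v=q^{k+1/2}$ and
$$G_n(k)=\frac{(-1)^kq^{(p+1/2)k(k+1)}}{(q)_{n-k}(q)_{n+k+1}},\qquad \{f\}_n=\sum_{k\in\mathbb Z}G_n(k)f(v).$$
Since $G_n(-1-k)=-G_n(k)$, we have $\tilde\gamma=-\frac12q^{1/2}\{v-v^{-1}\}$.

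The relation $G_{n-1}=(1-uv)(1-u/v)G_n$ gives $\{(v+v^{-1})f\}=\hat Y\{f\}$. Hence $\{v^j-v^{-j}\}=P_j(\hat Y)\{v-v^{-1}\}$.

Next,
$$(1-quv)\,G_n(k+1)=-(q^{1/2}v)^{2p+1}(1-u/v)\,G_n(k).$$
Multiply this by $f(qv)$, where $f(v)=v^{-p}-q^{1/2}v^{-p-1}$, and sum over $k$. The result is
$$\{f(v)-f(1/v)\}=u\,\{vf(v)-v^{-1}f(1/v)\},$$
which is (9). ∎

Let $y$ be the symbol of $\hat Y$. The curve of (9) is the graph
$$U=U_p(y):=Q_{p+1}(y)/Q_p(y),$$
so it is smooth and rational. We use the Chebyshev identities
$$Q_{p+1}-Q_p=(y-2)P_p,\qquad Q_pQ_{p+1}=1+(y-2)P_p^2 .\tag{10}$$
They give
$$1-U=(2-y)P_p/Q_p,\qquad 1-Uy+U^2=(2-y)/Q_p^2.\tag{11}$$
The map $U_p$ has degree $|p|$. It is unramified over $0$, $1$ and $\infty$, because $Q_j$ and $(y-2)P_p$ have simple roots and the degrees of $Q_p$ and $Q_{p+1}$ differ by one.

From now on $\tilde\gamma$ denotes the WKB solution of (9) on this curve. Let $\varphi$ be the WKB series with $\varphi(z)/\varphi(z/q)=1-z$. In terms of Bernoulli polynomials,
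$$\log\varphi(z)=-\sum_{k\ge0}\frac{B_k(1)}{k!}h^{k-1}\operatorname{Li}_{2-k}(z).$$
Put $\gamma_p=\varphi(U)\tilde\gamma$ and $\mathsf e_p=\gamma_p/T\gamma_p$. By (11), the value of $\mathsf e_p$ at $h=0$ is $e_p=P_pQ_p$.

**Lemma 3.** *(a) At a point with $U\ne0,1,\infty$, the series $\gamma_p$ is regular if $dU\ne0$. If $dU=0$, then*
$$\gamma_p=\varphi(U)\int e^{(V(\eta,h)-\eta\log U)/h}\,d\eta,$$
*where $V$ has holomorphic coefficients and the critical equation defines the germ of the curve $U=U_p(y)$.*

*(b) At the remaining points, let $t$ be the local coordinate $U$, $U-1$ or $1/U$, and put $\mathcal H=\mathbb C\{t\}[[h]]$. Then:*

| Point | $\mathsf e_p$ lies in |
|---|---|
| $U=0$, $y$ finite | $1+t\mathcal H$ |
| $U=\infty$, $y$ finite | $-q^{-1}U^{-1}(1+t\mathcal H)$ |
| $U=1$, $P_p(y)=0$ | $t\,\mathcal H^\times$ |
| $U=1$, $y=2$ | $\mathcal H^\times$ |
| $U=\infty$, $y=\infty$ (for $p>0$) | $U^{2p-2}(1+t\mathcal H)$ |
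| $U=0$, $y=\infty$ (for $p<0$) | $-q^{-1}U^{2p+1}(1+t\mathcal H)$ |

*(c) Write $\log\gamma_p=\sum h^ks_k$. Then $ds_0$ and the $s_k$, $k\ge1$, are rational in $y$.*

*Proof.* (a) By (11), the symbol of $T$ is nonzero at such a point. If $dU\neq0$, apply (W1).

If $dU=0$, then $U$ is a simple root of the symbol of (9) at fixed $T$, because the curve is smooth. Under the displayed Fourier transform, $T$ becomes multiplication by $e^\eta$ and $U$ becomes the shift $\eta\mapsto\eta+h$. By (W1), the transformed equation has a regular solution $e^{V/h}$. Its transform solves (9), so it equals $\tilde\gamma$ by uniqueness.

(b) Put $\mathsf y=\hat Y\tilde\gamma/\tilde\gamma$ and $\alpha=u+u^{-1}$. Put also $\rho=T\tilde\gamma/\tilde\gamma=1-u\mathsf y+u^2$, so that $\mathsf e_p=(1-U)/\rho$. Conjugation by $\tilde\gamma$ turns $\hat Y$ into
$$\mathcal Y=\mathsf y\,T+\alpha(1-T)=\alpha-u^{-1}\rho\,T.$$
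Equation (9) becomes $\hat Q_{p+1}(\mathcal Y)1=u\,\hat Q_p(\mathcal Y)1$.

The operator $\alpha(1-T)$ maps $\mathcal H$ into $h\mathcal H$. If $y$ is finite, it is a simple root of the equation modulo $(h,t)$, after division by $u$ when $U=\infty$. Solving order by order gives $\mathsf y\in\mathcal H$. This proves the first three rows.

If $y=\infty$, apply the same argument to $t\mathsf y$, using that $\alpha(1-T)$ maps $t^{-i}\mathcal H$ into $ht^{-i-1}\mathcal H$. The most singular terms of the equation cancel for $\mathsf y=u^{\pm1}$, where $\pm$ is the sign of $p$. Hence $\mathsf y\in u^{\pm1}(1+t\mathcal H)$ and $\mathcal Y^i1\in u^{\pm i}(1+t\mathcal H)$.

Define a linear map $\sigma$ on polynomials by
$$\sigma(y^j)=\sum_{0\le i<j}\alpha^{j-1-i}\,T\mathcal Y^i1 .$$
Then $\mathcal Y^j1=\alpha^j-u^{-1}\rho\,\sigma(y^j)$. Also $\hat Q_{p+1}(\alpha)-u\hat Q_p(\alpha)=q^{1/2}u^{-p}(1-U)$. The equation thus reads
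$$\mathsf e_p=q^{-1/2}u^{p-1}\big(\sigma(\hat Q_{p+1})-u\,\sigma(\hat Q_p)\big).$$

At $y=2$ the right side lies in $\mathcal H$, and $e_p(2)=p\neq0$. This is the fourth row. At $y=\infty$ the leading term of the bracket is $q^{3/2-p}u^{p-1}$ if $p>0$, and $-q^{-p-1}u^{p+2}$ if $p<0$. This gives the last two rows.

(c) The coefficients of $\mathsf e_p$ are rational in $y$. By (W2), so are the forms $ds_k$ for $k\ge0$. For $k\ge1$, parts (a) and (b) and the formula for $\varphi$ show that $ds_k$ has no residues. ∎

## 5. The solution of $\hat A$ as a formal integral

We use three known results. The longitude is oriented as in the AJ conjecture.

**(K1)** [MPL] The curve
$$C_{p,p'}=\{U_p(y_1)=U_{p'}(y_2)\}\subset\mathbb P^1\times\mathbb P^1$$
is birational to the nonabelian $\mathrm{PSL}_2$ character variety of $K_{p,p'}$. The trace of the squared meridian is
$$w=y_1-\frac{y_2-2}{(y_1-2)P_p(y_1)^2}.$$
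For $p\ne p'$ the curve is smooth and irreducible, of genus $(|p|-1)(|p'|-1)$.

**(K2)** [Ri] The map $w$ is unramified over $\pm2$. Indeed, the Riley polynomial has constant leading coefficient in $y_1$, and its roots are simple at the parabolic value $w=2$ and at the binary dihedral value $w=-2$.

**(K3)** For $p\ne p'$, the geometric factor of the A-polynomial has degree $\deg w\ge2$ in $\ell$ [Du], and it is a simple factor of $\hat A|_{q=1}$ [LT]. For $7_4$, it has degree 3 in $\ell$ and is a simple factor of $\hat A|_{q=1}$ [GK].

Let $U$ denote the common value of $U_p(y_1)$ and $U_{p'}(y_2)$. Substituting (10) and (11) in the formula for $w$ gives
$$(1-Uw+U^2)\,e_p(y_1)\,e_{p'}(y_2)=1.\tag{12}$$

For $7_4$ we have $U=y-1/(y-1)$, and $C_{2,2}$ has two components:
$$y_1=y_2=y,\quad w=y-y^{-2};\qquad\qquad (y_1-1)(y_2-1)=-1,\quad w=U+\frac1{U-1}.\tag{13}$$

Let $C$ be $C_{p,p'}$ if $p\ne p'$, and the diagonal component in the case of $7_4$. Define $\Sigma$ as in §2, and put $\ell=(1-Ux)/(U-x)$. Proposition 5 will show that this agrees with the notation of §1.

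The formal version of the summand in (8) is
$$F(U,x)=U\,\frac{\varphi(Ux)\varphi(U/x)}{\varphi(x)\varphi(1/x)}\,\gamma_p\,\gamma_{p'}.$$
It satisfies
$$\frac{F(U,x)}{F(U/q,x)}=q(1-Ux)(1-U/x)\,\mathsf e_p\mathsf e_{p'},\qquad \frac{F(U,qx)}{F(U,x)}=\frac{(1-x)(1-qUx)}{(1-qx)(U-x)}.\tag{14}$$
By (12), for a suitable choice of logarithms, $\Sigma$ is a family of critical points in $U$. They are nondegenerate at generic points. Define
$$\mathcal J=\int F(U,x)\,\frac{dU}{U}.$$

By (14), $\mathcal J$ has the form (1). Lemma 3(c) and the Gaussian expansion show that $dS_0$ and the $S_k$, $k\ge1$, are meromorphic on $\Sigma$. They descend to $C$, because $F$ is invariant under $x\mapsto1/x$.

**Lemma 4.** *Let $\mathcal V$ be the localization of $\mathbb C(z)[q^{1/2}]$ at $q^{1/2}=1$, and let $M$ be a square matrix over $\mathcal V$. There is a monic $q$-difference operator over $\mathcal V$ that annihilates the first component of every solution of $\vec f(qz)=M\vec f(z)$, and whose symbol divides the characteristic polynomial of $M|_{q=1}$.*

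*Proof.* The shift acts semilinearly on the free $\mathcal V$-module of linear forms in $\vec f$. The iterates of the first coordinate span a free submodule, of rank $k$ say. By Nakayama's lemma the first $k$ iterates form a basis. This gives a monic relation whose symbol is the characteristic polynomial of the shift on the reduction of this submodule.

Two stable lattices in one vector space have reductions with the same composition factors (Brauer–Nesbitt). So we may compute the symbol on the saturation of the submodule. The reduction of the saturation embeds in that of the whole module. ∎

**Proposition 5.** *For $p\neq p'$, and for $7_4$, the map $(x,\ell)$ is birational from $\Sigma$ onto the geometric component of the A-polynomial, and $\hat A\mathcal J=0$.*

*Proof.* Apply Lemma 4 to the tensor product of the recurrences for $\gamma_p$ and $\gamma_{p'}$, and clear denominators. We get
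$$\sum_{j\ge0}b_j(U)\,T^j(\gamma_p\gamma_{p'})=0,$$
with polynomials $b_j$ and $b_0|_{q=1}\ne0$. This holds for the WKB series, and for the sequences when $n$ is large. After multiplication by finitely many factors $U-q^i$, it holds for all $n\in\mathbb Z$, with the sequences extended by zero.

For a polynomial $f(U)$, let $M_x[f]$ denote either $\sum_nf(q^n)F_n$ or $\int fF\,dU/U$. In both cases, translation invariance gives $M_x[H(\cdot,x)]=0$, where
$$H(U,x)=\sum_jb_j(q^jU)\prod_{i=1}^jq(1-q^iUx)(1-q^iU/x).$$
The second relation in (14), with denominators cleared, also holds for $F_n$. It gives
$$(1-qx)\,M_{qx}[(U-x)f]=(1-x)\,M_x[(1-qUx)f].$$

Let $d=\deg_UH$. At $q=1$ we have $H(x,qx)=b_0(x)\ne0$. So every polynomial in $U$ of degree at most $d$ has the form $(U-x)f+c\,H(U,qx)$, with $\deg f<d$ and coefficients in $\mathcal V$. We obtain a first-order system in $x$ for $(M_x[U^i])_{0\le i\le d}$.

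At $q=1$ its eigenvalues are $0$ and the values of $(1-Ux)/(U-x)$ at the $d$ roots $U\in\mathbb P^1$ of $H|_{q=1}$. By Lemma 4 and (12), the nonconstant roots are values of $U$ at points of $C_{p,p'}$ over $w=x+1/x$, and each point is counted at most once.

Apply Lemma 4 again. It gives one operator $\hat A'$ that annihilates both $\mathcal J$ and, for large $N$, the sequence $J_N$. Hence $\hat A$ is a right factor of $\hat A'$. Apart from factors linear over $\mathbb C(x)$, the symbol of $\hat A'$ divides
$$\prod_{c\in C_{p,p'},\ w(c)=x+1/x}\big(L-\ell(c,x)\big).\tag{15}$$

By (K3), the geometric factor divides (15). For $p\ne p'$ the degrees agree, so the two coincide. For $7_4$, (13) shows that (15) is a cubic coming from the diagonal, times the square of a quadratic. The irreducible geometric cubic must be the first factor.

This proves birationality. It also shows that the geometric branch is a simple root of the symbol of $\hat A'$. The WKB solution of $\hat A$ on this branch solves $\hat A'$, so it equals $\mathcal J$ by (W1). ∎

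## 6. Proof of Theorem A

Let $p\ne p'$. By (K1) and (K2), $\Sigma$ is smooth. We check the ramification types and the pole property at every point of $\Sigma$.

By (12) and Lemma 3(b), $w$ is finite in exactly two cases:

- $U\neq0,\infty$ and $e_pe_{p'}\ne0$;
- $U\in\{0,\infty\}$ and both $y_1,y_2$ are finite.

### 6.1 Points with $x\in\mathbb C^*$

Put $\chi=(x^{1/2}-x^{-1/2})\mathcal J$. We claim that near such a point
$$\chi=\int e^{\phi(t,x,h)/h}\,dt,\tag{16}$$
where $t$ denotes one or more variables, $\phi$ has holomorphic coefficients, and the scheme $\partial_t\phi_0=0$ is the germ of $\Sigma$. Here $\phi_0=\phi|_{h=0}$.

In the first case, (12) gives $Ux^{\pm1}\neq1$, so $\varphi(Ux)\varphi(U/x)$ is regular. The factor $(x^{1/2}-x^{-1/2})/(\varphi(x)\varphi(1/x))$ is regular by (W2), because its ratio under $x\mapsto qx$ is $-q^{-1/2}/x$. By Lemma 3, each of $\gamma_p,\gamma_{p'}$ is either regular or given by a Fourier integral. Take $t$ to consist of $\log U$ and the Fourier variables. The critical equations are then the equations of $\Sigma$.

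In the second case put $t=U^{\pm1}$. By (14) and Lemma 3(b), $F/TF=q^{\pm1}(1+O(t))$. Applying (W2) to both relations in (14) shows that $(x^{1/2}-x^{-1/2})F/t$ is regular in $(t,x)$. Moreover $F\,dU/U=\pm(F/t)\,dt$. The critical equation is
$$t^{-1}\log\big((1-Ux)(1-U/x)e_pe_{p'}\big)=0.$$
By (12), its left side is a unit times $w(t)-x-1/x$. This proves the claim.

Since $\Sigma$ is smooth, the matrix $(\partial_t^2\phi_0,\ \partial_t\partial_x\phi_0)$ has full rank. Consider a tangent vector $\delta t$ to $\Sigma$ that is killed by $dx$ and by $d(\partial_x\phi_0)$. It lies in the left kernel of this matrix, so it is zero. Thus $(x,\ell)$ is an immersion into $(\mathbb C^*)^2$. In particular, any ramification point here is of Airy type.

Let $r\ge1$ be the local degree of $x$. Then $1,\partial_x\phi_0,\dots,(\partial_x\phi_0)^{r-1}$ generate $\mathbb C\{t,\xi\}/(\partial_t\phi_0)$ over $\mathcal O$.

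Let $\mathcal M$ be the set of integrals $\int fe^{\phi/h}dt$ with $f\in\mathbb C\{t,\xi\}[[h]]$. If $f$ lies in the ideal $(\partial_t\phi_0)$, integration by parts shows that its integral lies in $h\mathcal M$. Iterating, we see that $\chi,\dots,(h\partial_x)^{r-1}\chi$ generate $\mathcal M$ over $\mathcal O[[h]]$.

Expressing $(h\partial_x)^r\chi$ in these generators gives a monic equation of order $r$. For $r\ge2$ we have $x\neq\pm1$, and this is (P2). For $r=1$ it says that $\chi$ is regular, which gives (P1).

### 6.2 Points with $x\in\{0,\infty\}$

By symmetry we may assume $x=0$. By (12) and Lemma 3(b), there is $j\in\{0,\pm1\}$ such that $s=\log(Ux^j)$ vanishes at the point. Put
$$G(s,x)=F(e^sx^{-j}/q,\,x),\qquad \mathcal H'=\mathbb C\{s,x\}[[h]].$$
Then $\mathcal J=\int G\,ds$. Substitution in (14) gives
$$\frac{G(s+h,x)}{G(s,x)}=\frac{s^rv}{x^m},\qquad \frac{G(s,qx)}{G(s,x)}\in\pm q^\beta x^\kappa e^{-ms}(1+x\mathcal H'),\tag{17}$$
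where $v$ is a unit of $\mathcal H'$. The data are as follows, with integers $m\ge1$ and $b$ read off from Lemma 3(b).

| $U$ | $\mathsf e_p\mathsf e_{p'}$ | $j$ | Constraints | $(\beta,\kappa)$ |
|---|---|---|---|---|
| $1$ | $(1-U)^r\cdot$ unit | $0$ | $r\in\{1,2\}$, $m=1$, sign $+$ | $(1,0)$ |
| $0$ | $\pm q^bU^{-m}(1+O(U))$ | $-1$ | $r=1$ | $(1+b,\,-1-m)$ |
| $\infty$ | $\pm q^bU^{m-2}(1+O(1/U))$ | $1$ | $r=1$ | $(m-b,\,1+m)$ |

The germ of $\Sigma$ is $s^rv_0=x^m$, where $v_0=v|_{h=0}$. So $x$ has local degree $r$. The case $r=2$ occurs exactly when $P_p(y_1)=P_{p'}(y_2)=0$. There $\ell=e^{-s}+O(x)$, so the point is of Bessel type.

Put
$$g(x)=x^{\beta-\kappa/2}\exp\frac{\frac\kappa2\log^2x+\log(\pm1)\log x}{h}.$$
Then $g(qx)=\pm q^\beta x^\kappa g(x)$, and (W2) gives $hx\partial_x\log(G/g)\in-ms+x\mathcal H'$.

For $f\in\mathcal H'$ write $\langle f\rangle=\int f\,(G/g)\,ds$, and let $\mathcal M$ be the module of all these integrals. Put $\chi=\langle1\rangle=\mathcal J/g$. Differentiation and translation invariance give
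$$hx\partial_x\langle f\rangle\in-m\langle sf\rangle+x\mathcal M,\qquad \langle s^r\,v\,f(s+h,x)\rangle=x^m\langle f\rangle .$$

The second relation has two consequences. First, $\langle s^r\mathcal H'\rangle\subset x\mathcal M$. Second, $\langle(s^rv_0-x^m)f\rangle\in h\mathcal M$ for all $f$. Weierstrass division, applied order by order in $h$, then shows that $\langle1\rangle,\dots,\langle s^{r-1}\rangle$ generate $\mathcal M$ over $\mathcal O[[h]]$.

By the first relation and Nakayama's lemma, the $(hx\partial_x)^i\chi$ with $i<r$ also generate $\mathcal M$. Moreover $(hx\partial_x)^r\chi\in x\mathcal M$. Hence
$$x^{-1}(hx\partial_x)^r\chi+\sum_{i<r}\alpha_i(hx\partial_x)^i\chi=0,\qquad\alpha_i\in\mathcal O[[h]].\tag{18}$$
For $r=2$ we have $g=x$, and this is (P2). For $r=1$ it says that $\mathcal J/g$ is regular, which gives (P1).

### 6.3 Conclusion

Theorem C now applies. It remains to describe $D$.

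By §6.1 and (2), the form $e^{2S_0}dw$ has order $-1$ where $w=2$, and order $0$ at all other points with $w$ finite. At a pole of $w$, §6.2 shows that its order is $2\beta-\kappa-2$. So $D$ has coefficients in $\frac12\mathbb Z$.

Let $p'=1$. Then $P_1=1$, so there are no Bessel points and the two recursions coincide. Also $C=\mathbb P^1_y$ and $w=y-1/(P_pQ_p)$. At the roots of $P_p$ we have $(\beta,\kappa)=(1,0)$. At the roots of $Q_p$ we have $m=1$ and $b=-1$, so $(\beta,\kappa)=(2,2)$. The order is zero in both cases. The coefficient of $[\infty]$ is then determined by $\deg D=1$. ∎

## 7. Proof of Theorem B

When $C=\mathbb P^1$, every holomorphic form on $\Sigma$ is odd under $\iota$. The weights $\vartheta_k(\Gamma_z)$ are then independent of $z$. The coefficient of $h$ in $R(\Gamma_z)$ is an average, with these constant weights, of
$$\int_{\Gamma_z+k\cdot\mathcal B}\omega_{1,1}+\frac16\iiint_{\Gamma_z+k\cdot\mathcal B}\omega_{0,3}.\tag{19}$$

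### Part 1: the knot $5_2$

Here $w=y-1/(y^2-y)$. Its critical points are the four simple roots of
$$f=y^4-2y^3+y^2+2y-1,$$
and the numerator of $w-2$ is $\Pi=y^3-3y^2+2y-1$.

For $a\in\mathcal R$ put $y_a=y(a)$ and $B_a=B(\cdot,z')/dy(z')|_{z'=a}$. By [EO],
$$\omega_{0,3}=\sum_ac_aB_a^{\otimes3},\qquad c_a=c_{\iota a}\ne0.$$
Comparing poles and $\mathcal A$-periods gives $B_a+B_{\iota a}=dy/(y-y_a)^2$.

For $D=\sum n_i[o_i]$, put $\lambda_D(y)=\sum n_i/(y-o_i)$, omitting the point $\infty$. Let $z\to a$. The integrals of $B_a$ and $B_{\iota a}$ in (19) both have polar part $-1/(y-y_a)$. Their constant terms add up to $-2\lambda_D(y_a)$. So the coefficient of $(y-y_a)^{-2}$ in (19) is $-c_a\lambda_D(y_a)$, plus a quantity independent of $D$ and $k$.

The divisor of Theorem A satisfies (BE) and has $\lambda_D=\Pi'/(2\Pi)$. Suppose that a single point $o$ also satisfies (BE). Then
$$\frac{\Pi'}{2\Pi}=\frac1{y-o}$$
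at every root of $f$ other than $o$. This also covers a base point at a ramification point with its divergent integrals regularized, since those integrals do not enter the computation at the other roots.

If $o=\infty$, the quadratic $\Pi'$ would have four roots. If $o$ is finite, the monic quartic $(y-o)\big((y-o)\Pi'-2\Pi\big)$ would equal $f$. The coefficient of $y^3$ forces $o=\frac12$. The constant term is then $-\frac12$, whereas $f(0)=-1$. ∎

### Part 2: ideal points cannot be omitted

Since $|p|,|p'|\ge2$, both $P_p$ and $P_{p'}$ have roots, so there is a Bessel point. By (18), the series $\mathsf n=\nabla\chi/\chi$ satisfies
$$\mathsf n^2+h\xi\partial_\xi\mathsf n+\xi(\alpha_1\mathsf n+\alpha_0)=0,$$
and $\mathsf n|_{h=0}=c\zeta+O(\zeta^2)$ with $c\neq0$.

Give $h$ and $\zeta$ weight one. By induction on the order in $h$, all terms of $\mathsf n$ have weight at least one. The part of weight one solves $\mathsf n^2+h\xi\partial_\xi\mathsf n=c^2\xi$. This is the Riccati equation of the Bessel function $I_0(2c\zeta/h)$. The most singular terms of $\Phi$ are therefore
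$$\sum_{k\ge0}\frac{((2k-1)!!)^2}{k!}\Big(\frac{h}{16c\zeta}\Big)^k .$$
The numerical coefficients are positive. So the coefficient of $h^k$ in $\Phi^2$ has a pole of order exactly $k$.

In the standard recursion, all stable $\omega_{g,n}$ are holomorphic at the Bessel points. The pole order of every coefficient of $R(\Gamma_z)$ is then bounded by the vanishing order of the denominator $\sum_k\vartheta_k(\Gamma_z)$. This bound does not depend on the power of $h$, so (BE) fails. ∎

### Part 3: the knot $7_4$

The two components (13) meet at the simple critical points $y=1\pm i$ of $U$. These intersections were studied by Chu [Ch].

At $y=1+i$ we have $U=1+2i$ and $w=1+\frac32i$. On the diagonal, $dw/dy=(1-i)/2\neq0$. Let $z_0\in\Sigma$ lie above this point. Then $x$ is unramified at $z_0$ and at $\iota z_0$. Hence (19) is holomorphic at $z_0$, for either recursion and for all $D,\mu,\nu$. We show that $S_1$ has a double pole at $z_0$.

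Insert the Fourier integral of Lemma 3(a) for both factors $\gamma_2$, with variables $\eta+\delta$ and $\eta-\delta$. With $s=\log U$, this gives
$$\mathcal J=\int\exp\frac{\phi(s,x,h)-2s\eta+V(\eta+\delta,h)+V(\eta-\delta,h)}{h}\;ds\,d\eta\,d\delta,$$
where $\phi$ and $V$ have holomorphic coefficients.

At $\delta=0$, the critical equations in $(s,\eta)$ define the diagonal component, which is unramified over $x$. So the Hessian in $(s,\eta)$ is invertible at $z_0$. Integrating out these two variables gives
$$\mathcal J=\int e^{\Theta(\delta^2,\xi,h)/h}\,d\delta,\qquad \Theta|_{h=0}=\theta_0(\xi)+\theta_1(\xi)\delta^2+\theta_2(\xi)\delta^4+\cdots,$$
where $\xi=x-x(z_0)$ and $\Theta$ has holomorphic coefficients.

The function $\theta_1=\partial_\eta^2V|_{h=0}=d\log U/d\eta$ has a simple zero at $\xi=0$. The second critical branch, $\theta_1+2\theta_2\delta^2+\cdots=0$, is the second component in (13), and $\delta$ is a local coordinate on it. On that branch $U-U(z_0)$ vanishes to order two, and at the intersection point
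$$\frac{dw}{dU}=1-\frac1{(U-1)^{2}}=\frac54\ne0 .$$
Hence $\xi$ vanishes to order exactly two on that branch. This means that $\theta_2(0)\ne0$.

The Gaussian expansion at $\delta=0$ now gives
$$S_1=\frac{3\,\theta_2}{4\,\theta_1^2}+O(1/\xi).$$
So $S_1$ has a double pole at $z_0$, and (BE) fails at first order in $h$. ∎
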